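\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\R}{\mathbb R}
\newcommand{\dl}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Proof}{\noindent{\sc Proof:} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\bems}{\hfill$\lozenge$}

\title{A short proof of the Sternberg-Weinstein\\ approximation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a Hamiltonian on a Poisson manifold is critical along a Lagrangian submanifold $X$ of a symplectic leaf, with nondegenerate normal Hessian in that leaf. By a theorem of O.~Maspfuhl, it determines a metric, a principal connection and scalar fields on $X$, together with a Wong system on the normal bundle of $X$, which is locally a Sternberg-Weinstein phase space.

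We give a self-contained proof in three steps: a scaling limit, an eigenvalue count, and the completion of a square. It needs neither the splitting theorem nor the theory of Lie algebroids. The method also handles coisotropic constraints. An example shows that nondegeneracy in the leaf cannot be replaced by nondegeneracy of the full normal Hessian.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Wong's equations \cite{Wong} govern a classical particle in a gravitational and a Yang-Mills field. Sternberg \cite{St} and Weinstein \cite{We78} put them in Hamiltonian form, the phase space being the quotient $T^*P/G$ for a principal $G$-bundle $P$. Maspfuhl \cite{Ma,Ma2} found a converse: such a system appears whenever a Hamiltonian $H$ on a Poisson manifold $Z$ is critical, in a nondegenerate way, along a Lagrangian submanifold $X$ of a leaf. This note gives a short proof of that result, which consists of theorems 3.17 and 3.22 of \cite{Ma} and the description of the phase space in 3.9, 3.14, 3.15 and 3.20 there.

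The proof in \cite{Ma} restricts the Lie bracket of 1-forms first to the leaf and then to the conormal bundle of $X$. It extends this bracket to functions on the normal bundle, and obtains the Jacobi identity and the local model from Weinstein's splitting theorem \cite{We83}. The fields are extracted from the first jet of $dH$. A second proof can be assembled from the theory of Lie algebroids. It goes through the conormal algebroid of a coisotropic submanifold \cite{We88}, the Poisson structure on the dual of an algebroid \cite{Co}, and the local triviality of transitive algebroids \cite{Mac}, for which Meinrenken \cite[section 3.2]{Me} has a short argument based on pull-back algebroids and their homotopy invariance. When the full Hessian is invertible, one can conclude with the decomposition of algebroid metrics in \cite[proposition 2.7]{FLM}.

We use none of these results. The Poisson structure of the normal bundle is obtained as a limit of Poisson structures, so there is no Jacobi identity to verify. The local model follows because three families of brackets are eigenvectors of an Euler operator, with eigenvalues $-2$, $-1$ and $0$. The metric, the connection and the scalar fields come from a single line of linear algebra. The only analysis involved is Taylor's formula and parallel transport.

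The individual devices are known. The scaling is that of the deformation to the normal cone; see \cite{BBLM}, and \cite{Me2} for leading terms and the symplectic case. Normal forms were derived from lifts of Euler vector fields by Bursztyn, Lima and Meinrenken \cite{BLM}, and our lemma \ref{radial} is a form of the radial, or Fock-Schwinger, gauge. The covariant derivative attached to a splitting is standard \cite{Mac,Vo}. What we contribute is the reduction of the whole theorem to these elementary computations.

Section 1 constructs the approximating Poisson manifold, and section 2 finds its local form. Section 3 proves the theorem. It also shows that theorem 3.22 of \cite{Ma} is false as printed for indefinite Hessians, and that our hypothesis is exactly what is needed to repair it. Section 4, on which the proof does not depend, applies the method to constraints. The Kaluza-Klein realizations of \cite[section 5]{Ma} are not discussed.

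\subsection*{General Notation}

Let $(Z,\varpi)$ be a Poisson manifold, and define $\rho:T^*Z\to TZ$ by $\rho(df)=\{f,\cdot\}$. This is the anchor $-\varpi^\sharp$ of \cite{Ma}. Equations of motion are written $\dot f=\{H,f\}$, and quadratic Hamiltonians carry a factor $\frac12$. These two conventions differ from those of \cite{Ma} by a constant rescaling of time. On a cotangent bundle we take $\{p_\mu,x^\nu\}=\delta_\mu^\nu$, so that the Poisson bracket of two vector fields, seen as functions, is their Lie bracket. Repeated indices are summed, and metrics may have any signature.

Let $S$ be a symplectic leaf and $X\subset S$ a Lagrangian submanifold, embedded in $Z$. We take $X$ connected. (Otherwise, treat each component separately. The Lie algebra $\g$ below is the same for all of them, because Hamiltonian flows act transitively on $S$.) Set
\[
Z'=TZ|_X/TX,\qquad E=(Z')^*=(TX)^0,\qquad L=(TS)^0|_X=\ker\rho|_X,
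\]
where ${}^0$ denotes the annihilator. The image $\rho(E)$ is the symplectic orthogonal of $TX$ in $TS$, which is $TX$. From now on $\rho$ denotes the restriction $E\to TX$. We have two dual exact sequences
\[
0\to L\to E\stackrel{\rho}{\to}TX\to 0,\qquad\quad
0\to T^*X\stackrel{\rho^*}{\to}Z'\stackrel{l}{\to}L^*\to 0,
\]
and the image of $\rho^*$ is $S'=TS|_X/TX$. Functions on $X$ and sections of $E$ are regarded as fiberwise constant and fiberwise linear functions on $Z'$, respectively.

\section{The Poisson structure of the normal bundle}

Let $(x^\mu,y_i)$ be a chart of $Z$ in which $X=\{y=0\}$. We use the same letters for the coordinates $(x^\mu|_X,dy_i|_X)$ on $Z'$, and put $m_t(x,y)=(x,ty)$. For $t\neq0$, we view $m_t$ as a diffeomorphism from an open subset of $Z'$ into $Z$.

\begin{defin}\rm
A function $f$, defined on an open subset of $Z$, has {\it order} $k$ if $t^{-k}f\circ m_t$ extends smoothly to $t=0$. The value at $t=0$ is its {\it leading term} $f_{(k)}$, a function on $Z'$.
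\end{defin}

By Taylor's formula, $f$ has order $k\geq0$ iff its derivatives of order less than $k$ vanish on $X$, that is, iff locally $f=\sum_{|J|=k}f_J(x,y)y^J$. In that case $f_{(k)}=\sum f_J(x,0)y^J$, and hence
\begin{equation}\label{curve}
f_{(k)}([\dot\zeta(0)])=\lim_{t\to0}t^{-k}f(\zeta(t))
\end{equation}
for every smooth curve $\zeta$ with $\zeta(0)\in X$. Thus neither notion depends on the chart. We have $f_{(-1)}=0$, $f_{(0)}=f|_X$ and $f_{(1)}=df|_X$, while $f_{(2)}$ is half the normal Hessian.

\begin{prop}\label{limit}
There is a unique Poisson structure $\varpi'$ on $Z'$ with the following property. If $f$ and $g$ have orders $j,k\geq0$, then $\{f,g\}$ has order $j+k-1$, and
\begin{equation}\label{rule}
\{f_{(j)},g_{(k)}\}'=\{f,g\}_{(j+k-1)}.
\end{equation}
\end{prop}

\Proof For $t\neq0$, the Poisson structure $t\,m_t^*\varpi$ has the structure functions
\begin{gather*}
\{x^\mu,x^\nu\}_t=t\,\{x^\mu,x^\nu\}\circ m_t,\qquad
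\{y_i,x^\nu\}_t=\{y_i,x^\nu\}\circ m_t,\\
\{y_i,y_j\}_t=t^{-1}\{y_i,y_j\}\circ m_t.
\end{gather*}
Since $\rho(E)\subset TX$, the functions $\{y_i,y_j\}$ vanish on $X$. So all three expressions extend smoothly to $t=0$, where by continuity they define a Poisson bracket $\{\cdot,\cdot\}'$. Now
\[
\{t^{-j}f\circ m_t,\ t^{-k}g\circ m_t\}_t=t^{1-j-k}\{f,g\}\circ m_t,
\]
and the left side is smooth at $t=0$. This gives both the order of $\{f,g\}$ and (\ref{rule}). The coordinates on $Z'$ are themselves leading terms, so (\ref{rule}) determines the bracket. In particular, the brackets obtained from different charts agree. \qed

\begin{cor}\label{linear}
For $f,g\in C^\infty(X)$ and $e,e'\in\Gamma(E)$, we have $\{e,e'\}'\in\Gamma(E)$ and
\begin{equation}\label{anchor}
\{f,g\}'=0,\qquad \{e,f\}'=\rho(e)f,\qquad \rho\{e,e'\}'=[\rho e,\rho e'].
\end{equation}
Consequently, $\Gamma(L)$ is an ideal of $\Gamma(E)$. Its bracket is $C^\infty(X)$-bilinear, and makes each fiber $L_x$ a Lie algebra.
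\end{cor}

\Proof Locally, a section $e=e^i(x)y_i$ is the leading term of the function of order one given by the same formula. Apply (\ref{rule}) with $j,k\in\{0,1\}$. The last equation in (\ref{anchor}) is then the Jacobi identity for $e,e',f$. \qed

\begin{remark}\rm
For $j=k=1$, formula (\ref{rule}) reads $\{df|_X,dg|_X\}'=d\{f,g\}|_X$. Hence $L_x$ is the usual transverse Lie algebra at $x$. Together with (\ref{anchor}), this also shows that $(Z',\varpi')$ is the {\it Sternberg-Weinstein approximation} of \cite[proposition 3.9]{Ma}. It is exact: the bracket lowers fiberwise degrees by one, so the Lie derivative of $\varpi'$ along $y_i\,\dl/\dl y_i$ is $-\varpi'$. \bems
\end{remark}

\section{Connection forms and the local model}

\begin{defin}\rm
A {\it connection form} is a bundle map $\al:TX\to E$ with $\rho\al=\mathrm{Id}$. For vector fields $u,w$ on $X$ and $s\in\Gamma(L)$, its {\it covariant derivative} and its {\it curvature} are
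\begin{equation}\label{nabla}
\nabla_us=\{\al(u),s\}',\qquad \Phi(u,w)=\{\al(u),\al(w)\}'-\al([u,w]).
\end{equation}
\end{defin}

By (\ref{anchor}) and the Leibniz rule, $\nabla$ is a linear connection on $L$, and $\Phi$ is a 2-form with values in $L$.

\subsection{The radial gauge}

\begin{lem}\label{radial}
Let $\al$ be a connection form, and let the coordinates $x^\mu$ identify an open set $U\subset X$ with a ball centered at $0$. Then $E|_U$ has a frame $(p_\mu,r_a)$ with $\rho p_\mu=\dl_\mu$, $\rho r_a=0$ and
\begin{equation}\label{model}
\{p_\mu,p_\nu\}'=0,\qquad \{p_\mu,r_a\}'=0,\qquad \{r_a,r_b\}'=c_{ab}^c\,r_c,
\end{equation}
where the $c_{ab}^c$ are constants.
\end{lem}

\Proof Put $v_\mu=\al(\dl_\mu)$ and $D=\{x^\mu v_\mu,\cdot\}'$. By the Jacobi identity, $D$ is a derivation of the bracket. Let $(r_a)$ be the smooth frame of $L|_U$ obtained by parallel transport of a basis of $L_0$ along the rays from $0$. On $\Gamma(L|_U)$ we have $D=\nabla_{x^\mu\dl_\mu}$. Thus $Dr_a=0$, and if sections $s$ of $L|_U$ are written as vector-valued functions in this frame, $D$ becomes the Euler operator $x^\mu\dl_\mu$. Therefore
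\begin{equation}\label{euler}
\frac{d}{dt}\big(t^ks(tx)\big)=t^{k-1}\big((D+k)s\big)(tx),\qquad 0<t\leq1.
\end{equation}
In particular, a section of $L|_U$ with $Ds=-ks$ is zero if $k>0$, and has constant components if $k=0$.

The section $b_\mu=(D+1)v_\mu$ lies in $L$, because $\rho b_\mu=[x^\nu\dl_\nu,\dl_\mu]+\dl_\mu=0$. Define
\[
A_\mu(x)=\int_0^1b_\mu(tx)\,dt,\qquad p_\mu=v_\mu-A_\mu .
\]
By (\ref{euler}) with $k=1$, we have $(D+1)A_\mu=b_\mu$, that is, $Dp_\mu=-p_\mu$. The three brackets in (\ref{model}) are sections of $L$ by (\ref{anchor}). Since $D$ is a derivation, they satisfy $Ds=-ks$ with $k=2,1,0$, respectively. So the first two vanish, and the third has constant components. \qed

The isomorphism type of $L_x$ is therefore locally constant, hence constant. We denote it by $\g$. Reading (\ref{anchor}) and (\ref{model}) as the structure functions of the coordinates $(x,p,r)$ gives the following.

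\begin{cor}\label{product}
The Poisson manifold $Z'|_U$ is isomorphic to $T^*U\times\g^*$. The subbundle $S'=\{r=0\}$ is a symplectic leaf, and $\rho^*:T^*X\to S'$ is a symplectomorphism. The map $l$ is Poisson for the fiberwise Lie-Poisson structure of $L^*$.
\end{cor}

\subsection{The Lie frame bundle}

\begin{cor}\label{principal}
The Lie algebra isomorphisms $\g\to L_x$, $x\in X$, form a principal $\Aut(\g)$-bundle $R\to X$. Every connection form $\al$ determines a principal connection on $R$ which induces $\nabla$. Its local potentials in the frames $(r_a)$, and its curvature, take values in $\ad(\g)$.
\end{cor}

\Proof By (\ref{model}), the frames $(r_a)$ provide local sections of $R$. So $R$ is a reduction of the frame bundle of $L$ to the closed subgroup $\Aut(\g)\subset GL(\g)$. Inserting $v_\mu=p_\mu+A_\mu$ in (\ref{nabla}) gives
\begin{equation}\label{potential}
\nabla=d+\ad A,\qquad \Phi_{\mu\nu}=\dl_\mu A_\nu-\dl_\nu A_\mu+[A_\mu,A_\nu],
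\end{equation}
where $A=A_\mu dx^\mu$. On $R|_U=U\times\Aut(\g)$, the connection 1-form of $\nabla$ is thus $h^{-1}(\ad A)h+h^{-1}dh$, with $h\in\Aut(\g)$. It takes values in the Lie algebra of $\Aut(\g)$, so it is a principal connection on $R$. By (\ref{potential}), its curvature is $\ad\Phi$. \qed

\section{Approximation of a Hamiltonian system}

\subsection{The Wong and Einstein-Mayer systems}

\begin{defin}\rm
Let $P\to U$ be a principal $G$-bundle. The {\it Sternberg-Weinstein phase space} is the Poisson manifold $T^*P/G$. Its fiberwise linear functions are the invariant vector fields on $P$. The {\it Wong system} of a metric $\gamma$ on $U$ and a principal connection on $P$ has the Hamiltonian $\frac12\gamma^{\mu\nu}h_\mu h_\nu$, where $h_\mu$ is the horizontal lift of $\dl_\mu$.
\end{defin}

Let $H\in C^\infty(Z)$ satisfy $dH|_X=0$. After subtraction of a constant, $H$ has order two. Its leading term
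\[
H'=H_{(2)},\qquad H'(z)=\tfrac12\langle Bz,z\rangle,
\]
is the {\it Einstein-Mayer Hamiltonian} of \cite{Ma}. Here the symmetric map $B:Z'\to E$ is the normal Hessian of $H$. The map $B_0=\rho B\rho^*:T^*X\to TX$ is the normal Hessian of $H|_S$.

\begin{theo}[Maspfuhl]\label{main}
Suppose that $dH|_X=0$ and that $B_0$ is invertible.
\begin{enumerate}
\item[(i)] The formulas
\[
\gamma=B_0^{-1},\qquad \al=B\rho^*\gamma
\]
define a metric and a connection form on $X$, and hence a principal connection on $R$.

\item[(ii)] There is a unique field $\sigma\in\Gamma(S^2L)$ such that
\[
H'(z)=H'_1(z)+\tfrac12\sigma(lz,lz),\qquad\text{where}\quad
H'_1(z)=\tfrac12\gamma^{-1}(\al^*z,\al^*z).
\]
The field $B$ and the triple $(\gamma,\al,\sigma)$ determine each other. Moreover, $B$ is invertible iff $\sigma$ is. In that case, the scalar product $\eta=B^{-1}$ on $E=\al(TX)\oplus L$ is the orthogonal sum of $\gamma$ and the scalar fields $\chi=\sigma^{-1}$, so that $\eta$ and $(\gamma,\al,\chi)$ determine each other.

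\item[(iii)] Let $G$ be a Lie group with Lie algebra $\g$. Over every coordinate ball $U$, the system $(Z',\varpi',H'_1)$ is isomorphic to the Wong system of $\gamma$ and a principal connection on $U\times G$. This connection induces $\nabla$ on the adjoint bundle $L|_U$.

\item[(iv)] Globally, $\psi=(\al^*,l):Z'\to T^*X\oplus L^*$ is a bundle isomorphism. It carries $H'_1$ to the geodesic Hamiltonian of $\gamma$, and $\varpi'$ to the bracket
\begin{gather*}
\{u,w\}=[u,w]+\Phi(u,w),\qquad \{u,s\}=\nabla_us,\qquad \{s,s'\}=[s,s'],\\
\{u,f\}=uf,\qquad \{s,f\}=\{f,g\}=0,
\end{gather*}
where $u,w\in\Gamma(TX)$, $s,s'\in\Gamma(L)$ and $f,g\in C^\infty(X)$.
\end{enumerate}
The objects in (i), (ii) and (iv) are natural under isomorphisms of $(Z,\varpi,X,H)$.
\end{theo}

\Proof (i) The map $\gamma$ is symmetric and invertible, and $\rho\al=B_0\gamma=\mathrm{Id}$. Now apply corollary \ref{principal}.

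(ii) We complete the square: the required identity says that $\sigma=B-\al\gamma^{-1}\al^*$. This map is symmetric, and since $\al^*=\gamma\rho B$,
\[
\rho\sigma=\rho B-\gamma^{-1}\al^*=0.
\]
Hence $\sigma\in\Gamma(S^2L)$. So $B=\gamma^{-1}\oplus\sigma$ is block diagonal with respect to $E=\al(TX)\oplus L$, and the other assertions follow.

(iii) Take the frame of lemma \ref{radial}, and a basis $(\xi_a)$ of right-invariant vector fields on $G$ with $[\xi_a,\xi_b]=c_{ab}^c\xi_c$. By (\ref{anchor}) and (\ref{model}), the assignment $p_\mu\mapsto\dl_\mu$, $r_a\mapsto\xi_a$ defines a Poisson isomorphism $Z'|_U\cong T^*(U\times G)/G$. It sends $v_\mu=\al(\dl_\mu)$ to the invariant vector field $h_\mu=\dl_\mu+A_\mu^a\xi_a$, and these fields span the horizontal spaces of a principal connection. Thus $H'_1=\frac12\gamma^{\mu\nu}v_\mu v_\nu$ becomes the Wong Hamiltonian. Likewise $\nabla_{\dl_\mu}$ becomes $[h_\mu,\cdot]$, which is the covariant derivative in the adjoint bundle.

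(iv) The map $\psi$ is dual to the splitting $TX\oplus L\cong E$, and pulls $f,u,s$ back to $f,\al(u),s$. The stated brackets are therefore (\ref{anchor}) and (\ref{nabla}). The claim about $H'_1$ is its definition.

Naturality holds because (\ref{rule}) and the definitions of $\gamma$, $\al$, $\sigma$ and $\nabla$ involve no choices. \qed

In the coordinates $(x,v,r)$, the equations of motion of $H'_1$ are Wong's equations
\[
\dot x^\mu=\gamma^{\mu\nu}v_\nu,\qquad
\dot v_\lambda=-\tfrac12(\dl_\lambda\gamma^{\mu\nu})v_\mu v_\nu+\dot x^\mu\Phi^a_{\mu\lambda}r_a,\qquad
\dot r_b=\dot x^\mu A_\mu^a\,c_{ab}^c\,r_c .
\]

\begin{remark}\rm
In the notation of \cite{Ma}, $B$ is $j^VH$. Once $T^*X$ is identified with $S'$ by $\rho^*$, the maps $B\rho^*$ and $B_0$ are $t^VH$ and $t^VH_0$. So our hypothesis is that of theorem 3.17 there, and $\gamma,\al,\chi$ are the fields $\gamma_H,\al_H,\chi_H$.

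The fields can also be read off from the original bracket. By (ii) and (\ref{anchor}),
\begin{equation}\label{velocity}
v_\mu=\gamma_{\mu\nu}\{H',x^\nu\}',
\end{equation}
and (\ref{rule}) then gives
\[
\gamma^{\mu\nu}=\{\{H,x^\mu\},x^\nu\}|_X,\qquad \al(\dl_\mu)=\gamma_{\mu\nu}\,d\{H,x^\nu\}|_X .
\]
The idea of recovering fields from the brackets of positions and velocities goes back to Feynman (see \cite{Dy,Ta}). \bems
\end{remark}

\subsection{The nondegeneracy hypothesis}

Theorem 3.22 of \cite{Ma} assumes only that $B$ is invertible, and its proof infers that $B_0$ is invertible. This is correct when $B$ is definite. In general the inference fails, and so does the conclusion.

\begin{prop}
Suppose that $B$ is invertible. Then $\eta=B^{-1}$ arises from a triple $(\gamma,\al,\chi)$ as in theorem \ref{main}(ii) iff $B_0$ is invertible. There are systems with invertible $B$ which admit no natural metric on $X$ at all.
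\end{prop}

\Proof If $\eta$ arises from a triple, then $B=\al\gamma^{-1}\al^*+\chi^{-1}$, so $B_0=\gamma^{-1}$. The converse is part of the theorem.

For the last claim, take $Z=\R^3$ with $\{p,x\}=1$ and $r$ a Casimir function. Let $X=\{p=r=0\}$ and $H=pr$. Then $B$ is invertible and $B_0=0$. The map $(x,p,r)\mapsto(2x,p/2,2r)$ preserves the bracket, $X$ and $H$. It acts on $T_0X$ as multiplication by $2$, so it preserves no metric on $X$. \qed

\section{Coisotropic constraints}

Formula (\ref{rule}) also yields the invariance statements of \cite[theorems 4.6 and 4.7]{Ma}. The reduction of the structure group of $R$, which is an assumption there, becomes a conclusion.

Let $Q\supset S$ be a coisotropic submanifold of $Z$, and set
\[
Q'=TQ|_X/TX\subset Z',\qquad C=(TQ)^0|_X\subset L .
\]
A function is {\it admissible} for a submanifold if its Hamiltonian vector field is tangent to it. Sums, products and brackets of admissible functions are admissible.

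\begin{theo}
Let $H$ be admissible for $Q$, with $dH|_X=0$.
\begin{enumerate}
\item[(i)] The submanifold $Q'$ is coisotropic, $H'$ is admissible for $Q'$, and $H'|_{Q'}$ depends only on $H|_Q$.

\item[(ii)] Suppose that $B_0$ is invertible. Then $H'_1$ and all the functions $\al(u)$ are admissible for $Q'$. The pairs $(L_x,C_x)$ are isomorphic to a fixed pair of Lie algebras $(\g,\fc)$, and $R$ reduces, with its connection, to the stabilizer $N\subset\Aut(\g)$ of $\fc$. The potentials $A$ take values in the normalizer $\fn$ of $\fc$ in $\g$, and the restriction of $\sigma$ to $\fc^0\subset\g^*$ is $\fc$-invariant.
\end{enumerate}
In case (ii), the quotient of the reduced bundle by the kernel of $N\to\Aut(\fn/\fc)$ therefore carries a connection with potentials in $\ad(\fn/\fc)$.
\end{theo}

\Proof (i) Taking curves inside $Q$ in (\ref{curve}), we see that $f_{(k)}|_{Q'}$ depends only on $f|_Q$. Let $\varphi_i$ be independent local equations for $Q$. They have order one, and their leading terms $\varphi'_i$ are independent equations for $Q'$. The brackets $\{\varphi_i,\varphi_j\}$ and $\{H,\varphi_i\}$ vanish on $Q$. By (\ref{rule}), $\{\varphi'_i,\varphi'_j\}'$ and $\{H',\varphi'_i\}'$ vanish on $Q'$.

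(ii) The sections of $C$ are the linear functions vanishing on $Q'$. So the fibers $C_x$ are subalgebras by (i). Functions on $X$ commute with $\Gamma(C)$, and hence are admissible. By (\ref{velocity}), so are the $v_\mu$, and therefore $\al(u)$, $H'_1$ and $H'-H'_1$.

Admissibility of the $v_\mu$ means that $\nabla$ preserves $C$. Hence the radially parallel frame of lemma \ref{radial} identifies $(L,C)|_U$ with $U\times(\g,\fc)$, and (\ref{potential}) gives $[A_\mu,\fc]\subset\fc$. Since $X$ is connected, this proves the reduction. Finally, $\{s,H'-H'_1\}'$ vanishes on $Q'$ for $s\in\Gamma(C)$. By corollary \ref{product} this is a fiberwise Lie-Poisson bracket, so its vanishing is the $\fc$-invariance of $\sigma|_{\fc^0}$. \qed

\end{document}
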